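\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\cone}{{\mathfrak c}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\flip}{\operatorname{Flip}}

\title[Wall-crossing, one vector at a time]{Wall-crossing for a parametric polytope,\\ one vector at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the wall-crossing formula of Berline and Vergne for the analytic continuation of a parametric polytope. We reverse the vectors on one side of the wall one at a time. Each reversal produces an error term which is constant in a direction transverse to the wall, and therefore does not jump. The only tool is a four-term identity for a convex set. The same identity yields the geometric form of the formula, without appeal to the Brianchon-Gram theorem.
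\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $\Phi=(\phi_1,\dots,\phi_N)$ be a sequence of nonzero vectors which span a real vector space $F$ of dimension $r$. For $\lambda\in F$, put
\begin{align*}
V(\Phi,\lambda)&=\Big\{x\in\R^N;\ \sum_i x_i\phi_i=\lambda\Big\},\\
\p(\Phi,\lambda)&=\{x\in V(\Phi,\lambda);\ x_i\geq 0 \text{ for all } i\}.
\end{align*}
When the cone $\cone(\Phi)$ generated by $\Phi$ is salient, that is, contains no line, $\p(\Phi,\lambda)$ is a polytope. Its shape can change only when $\lambda$ meets a \emph{wall}, a hyperplane of $F$ spanned by some of the $\phi_i$. The walls cut $F$ into open convex cones, called \emph{topes}. Two topes are \emph{adjacent} along the wall $H$ if the intersection of their closures spans $H$.

Here is the smallest example. We write $[E]$ for the characteristic function of a set $E$. Take $F=\R$ and $\Phi=(1,1)$, and restrict the function
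$$
[x_1\geq 0]+[x_2\geq 0]-1
$$
to the line $x_1+x_2=\lambda$. For $\lambda>0$ we get the closed segment $\p(\Phi,\lambda)$. For $\lambda<0$ the polytope is empty, but the restriction is not zero: it is minus the open segment $\{x_1<0,\ x_2<0\}$.

Building on work of Varchenko \cite{V}, Berline and Vergne \cite{BV} continue any $\p(\Phi,\lambda)$ in this way beyond a given tope $\tau$. For $I\subseteq\{1,\dots,N\}$, let $\Phi_I=(\phi_i)_{i\in I}$. Let $\CG(\Phi,\tau)$ consist of the sets $I$ for which $\Phi_I$ spans $F$ and $\tau\subset\cone(\Phi_I)$. Their \emph{combinatorial Brianchon-Gram function} is the element
\begin{equation}\label{eq:X}
X(\Phi,\tau)=\sum_{I\in\CG(\Phi,\tau)}(-1)^{|I|-r}\prod_{j\notin I}p_j\prod_{i\in I}(p_i+q_i)
\end{equation}
of $\Z[p_1,\dots,p_N,q_1,\dots,q_N]$. The substitution $p_i=[x_i\geq0]$, $q_i=[x_i<0]$ turns it into a function $\CX(\Phi,\tau)$ on $\R^N$. The \emph{analytic continuation} of the polytope from $\tau$ to an arbitrary $\lambda\in F$ is $\CX(\Phi,\tau)[V(\Phi,\lambda)]$.

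The main theorem of \cite{BV} compares two topes $\tau_1$, $\tau_2$ which are adjacent along a wall $H$. For a set of indices $B$, let $\Phi^B$ be the sequence obtained from $\Phi$ by changing $\phi_i$ into $-\phi_i$ for $i\in B$, and let $\flip_B$ be the ring automorphism which exchanges $p_i$ and $q_i$ for $i\in B$. Let $A$ be the set of $i$ such that $\phi_i$ lies strictly on the same side of $H$ as $\tau_1$. The theorem \cite[Theorem 33]{BV} states that
\begin{equation}\label{eq:main}
X(\Phi,\tau_1)=X(\Phi,\tau_2)-(-1)^{|A|}\flip_A X(\Phi^A,\tau_2),
\end{equation}
provided that $\cone(\Phi)$ is salient and contains $\tau_1$. Its geometric form \cite[Corollary 51]{BV} is that, for $\lambda\in\tau_2$,
\begin{equation}\label{eq:geometric}
\CX(\Phi,\tau_1)[V(\Phi,\lambda)]=[\p(\Phi,\lambda)]-(-1)^{|A|}[\p_{\rm flip}(\Phi,A,\lambda)],
\end{equation}
where $\p_{\rm flip}(\Phi,A,\lambda)$ is the set of $x\in V(\Phi,\lambda)$ with $x_i<0$ for $i\in A$ and $x_i\geq0$ for $i\notin A$. This is a set-theoretic version of Paradan's jump formula for partition functions \cite{P}. Paradan's formula has elementary proofs \cite{BoV}, \cite{DPV}, but for \eqref{eq:main} the only earlier proof that we know is the original one.

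That proof chooses a generic linear form and sorts the faces of the polytope by the vertex where the form is maximal. This identifies $X(\Phi,\tau)$ with a Lawrence-Varchenko polarized sum \cite[Theorem 25]{BV}. One then determines which vertices appear and disappear at the wall \cite[Lemmas 30 and 31]{BV}, and matches the terms of three polarized sums. To reach \eqref{eq:geometric}, one also uses the Brianchon-Gram theorem and an extension of it to semi-closed polytopes \cite[Propositions 44 and 47]{BV}.

The proof below has none of these steps, and takes place entirely in the parameter space $F$. We regard \eqref{eq:X} as a function $X(\Phi,\lambda)$ of the parameter and observe that
$$
X(\Phi,\lambda)+\flip_{\{a\}}X(\Phi^{\{a\}},\lambda)
$$
does not change when $\lambda$ moves in the direction $\phi_a$ (Proposition \ref{prop:flip}). If $\phi_a\notin H$, this direction leads from $\tau_1$ to $\tau_2$. So reversing $\phi_a$ just applies $-\flip_{\{a\}}$ to the jump of $X$. Once all the $\phi_a$ with $a\in A$ are reversed, nothing is left on the side of $\tau_1$, and we have \eqref{eq:main} (Theorem \ref{th:main}). The two hypotheses on $\cone(\Phi)$ are not needed for this. We then prove \eqref{eq:geometric} by the same device (Corollary \ref{co:geometric}). No result of the cited papers is used in the proofs.

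The idea of reversing a generator of a cone, at the cost of a cone which contains a line, comes from the decompositions of Varchenko \cite{V} and Lawrence \cite{L}; see also \cite{BHS}. There it is applied to the tangent cones of the polytope, whereas we apply it to the cones $\cone(\Phi_I)\subseteq F$. Boysal and Vergne \cite{BoV} also treat the vectors outside the wall one at a time, by deleting them, and their formula for the jump of the volume obeys a similar sign rule under reversal \cite[Remark 24]{BoV}. Sequences which are not salient are already admitted in \cite{DPV}.

\section*{List of notations}

\[\begin{array}{ll}
{[E]} & \text{characteristic function of $E$}\\
I^c,\ A\vartriangle B & \text{complement in $\{1,\dots,N\}$, symmetric difference}\\
\cone(\Phi_I) & \text{the closed cone $\sum_{i\in I}\R_{\geq0}\phi_i$, equal to $\{0\}$ if $I=\emptyset$}\\
\Phi^B & \text{$\Phi$ with the $\phi_i$, $i\in B$, reversed ($\Phi^B_{\rm flip}$ in \cite{BV})}\\
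\flip_B & \text{exchange of $p_i$ and $q_i$ for $i\in B$}\\
\Phi^a,\ \flip_a & \text{the same, for $B=\{a\}$}\\
w_B & \text{the monomial $\prod_{j\notin B}p_j\prod_{i\in B}q_i$}\\
z(\Phi,\lambda,B) & \text{coefficient of $w_B$ in $X(\Phi,\lambda)$}
\end{array}\]

\section{The Brianchon-Gram function on the parameter space}

Throughout, $\Phi$ is a sequence of nonzero vectors which span $F$. The cone $\cone(\Phi)$ is not assumed to be salient unless we say so. Note that all the sequences $\Phi^B$ have the same walls and the same topes.

\subsection{Topes and cones}
We need two standard facts.

\begin{lemma}\label{lem:topes}
(i) Let $\lambda$ belong to the tope $\tau$. Then $I\in\CG(\Phi,\tau)$ if and only if $\lambda\in\cone(\Phi_I)$.

\noindent(ii) Topes $\tau_1$, $\tau_2$ which are adjacent along $H$ lie on opposite sides of $H$. For every vector $\phi\notin H$, some line with direction $\phi$ meets both.
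\end{lemma}

\begin{proof}
(i) If $\Phi_I$ does not span $F$, then $\cone(\Phi_I)$ lies in a wall and both conditions fail. Otherwise, each facet of $\cone(\Phi_I)$ lies in a wall, so the connected set $\tau$ is either contained in $\cone(\Phi_I)$ or disjoint from it.

(ii) The convex cone $\overline{\tau_1}\cap\overline{\tau_2}$ spans $H$, so it contains a point $\mu$ which is on no other wall. A small ball centered at $\mu$ is cut by $H$ into two open halves, each contained in a tope. Since the ball meets $\tau_1$ and $\tau_2$, these are the two topes. The line $\mu+\R\phi$ meets both halves.
\end{proof}

\begin{definition}\label{def:X}
For every $\lambda\in F$, let
$$
X(\Phi,\lambda)=\sum_{I\subseteq\{1,\dots,N\}}(-1)^{|I|-r}\,[\cone(\Phi_I)](\lambda)\prod_{j\notin I}p_j\prod_{i\in I}(p_i+q_i).
$$
\end{definition}

By Lemma \ref{lem:topes}(i), we have $X(\Phi,\lambda)=X(\Phi,\tau)$ for $\lambda\in\tau$.

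\subsection{Flipping one vector}

\begin{lemma}\label{lem:rays}
For a convex set $K\subseteq F$ and a vector $\phi\in F$,
$$
[K+\R_{\geq0}\phi]+[K-\R_{\geq0}\phi]=[K]+[K+\R\phi].
$$
\end{lemma}

\begin{proof}
The union of the two sets on the left is $K+\R\phi$. Their intersection is $K$, because a point of both lies between two points of $K$.
\end{proof}

\begin{proposition}\label{prop:flip}
For every index $a$, the function
$$
\lambda\mapsto X(\Phi,\lambda)+\flip_aX(\Phi^a,\lambda)
$$
is constant on each line with direction $\phi_a$.
\end{proposition}

\begin{proof}
Let $I$ be a set which does not contain $a$, and let $K=\cone(\Phi_I)$. Collect the terms indexed by $I$ and $I\cup\{a\}$ in the two sums. Up to a common factor independent of $\lambda$, these four terms add up to the value at $\lambda$ of
$$
p_a[K]-(p_a+q_a)[K+\R_{\geq0}\phi_a]+q_a[K]-(p_a+q_a)[K-\R_{\geq0}\phi_a].
$$
By Lemma \ref{lem:rays}, this is $-(p_a+q_a)[K+\R\phi_a]$, which is constant in the direction $\phi_a$.
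\end{proof}

\section{Wall-crossing}

\subsection{Combinatorial wall-crossing}

\begin{theorem}\label{th:main}
Let $\Phi$ be a sequence of nonzero vectors which span $F$. Let $\tau_1$ and $\tau_2$ be topes adjacent along a wall $H$, and let $A$ be the set of $i$ such that $\phi_i$ lies strictly on the same side of $H$ as $\tau_1$. Then
$$
X(\Phi,\tau_1)=X(\Phi,\tau_2)-(-1)^{|A|}\flip_A X(\Phi^A,\tau_2).
$$
\end{theorem}

\begin{proof}
For any sequence $\Psi$ of the form $\Phi^B$, consider the jump
$$
\Delta(\Psi)=X(\Psi,\tau_1)-X(\Psi,\tau_2).
$$
Let $a\in A$. By Lemma \ref{lem:topes}(ii), some line with direction $\phi_a$ meets $\tau_1$ and $\tau_2$. So Proposition \ref{prop:flip}, applied to $\Psi$, gives
\begin{equation}\label{eq:step}
\Delta(\Psi)=-\flip_a\Delta(\Psi^a).
\end{equation}
Using this once for each $a\in A$, we obtain
$$
\Delta(\Phi)=(-1)^{|A|}\flip_A\Delta(\Phi^A).
$$
All the vectors of $\Phi^A$ lie in the closed half-space bounded by $H$ which does not meet $\tau_1$. Hence $X(\Phi^A,\tau_1)=0$, and $\Delta(\Phi^A)=-X(\Phi^A,\tau_2)$.
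\end{proof}

This completes the proof of \eqref{eq:main}. It remains to read the formula on the affine spaces $V(\Phi,\lambda)$.

\subsection{The coefficient of a quadrant}
By Definition \ref{def:X}, the polynomial $X(\Phi,\lambda)$ is a linear combination of the monomials $w_B$, with coefficients
\begin{equation}\label{eq:z}
z(\Phi,\lambda,B)=\sum_{I\supseteq B}(-1)^{|I|-r}\,[\cone(\Phi_I)](\lambda).
\end{equation}
If $\lambda\in\tau$, this number is the value of $\CX(\Phi,\tau)$ at every point $x$ such that $\{i;\ x_i<0\}=B$.

For $\lambda$ in a tope, the next statement is a form of the classical Brianchon-Gram theorem. For $B=\emptyset$ it is also a conical form of Cowan's identity, see \cite{KLZ}. We derive it from Lemma \ref{lem:rays}.

\begin{proposition}\label{prop:BG}
Assume that $\cone(\Phi)$ is salient, and let $\lambda$ lie in the interior $U$ of $\cone(\Phi^B)$. Then $z(\Phi,\lambda,B)$ is $1$ if $B=\emptyset$, and $0$ otherwise.
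\end{proposition}

\begin{proof}
For $j\notin B$, pair each $I\not\ni j$ with $I\cup\{j\}$ in \eqref{eq:z}. By Lemma \ref{lem:rays}, a difference $[K]-[K+\R_{\geq0}\phi_j]$ is unchanged when the convex set $K$ is replaced by $K-\R_{\geq0}\phi_j$. So we may adjoin the generator $-\phi_j$ to all the cones without changing the sum. Doing this for each $j\notin B$ in turn, we get, for all $\lambda\in F$,
\begin{equation}\label{eq:z2}
z(\Phi,\lambda,B)=\sum_{I\supseteq B}(-1)^{|I|-r}\,[\cone(\Phi_I)+\cone(-\Phi_{B^c})](\lambda).
\end{equation}
Every cone in \eqref{eq:z2} contains $-\cone(\Phi^B)$. If it contains a point $u\in U$, then it contains the neighborhood $u-U$ of $0$, and so it is all of $F$. Hence $z(\Phi,\lambda,B)$ is constant on $U$, and it is enough to compute it at one point.

Suppose that $B$ has an element $b$. Then $-\phi_b$ lies in $\overline U=\cone(\Phi^B)$, but not in the closed salient cone $\cone(\Phi)$. So $U$ has a point outside $\cone(\Phi)$, and at this point all the terms of \eqref{eq:z} vanish.

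For $B=\emptyset$, choose $J$ such that $\Phi_J$ is a basis of $F$, and take $\lambda=\sum_{j\in J}\phi_j$. This point is interior to $\cone(\Phi^C)$ for every $C\subseteq J^c$. The case just treated, followed by inclusion-exclusion, gives
\begin{align*}
z(\Phi,\lambda,\emptyset)&=\sum_{C\subseteq J^c}(-1)^{|C|}z(\Phi,\lambda,C)\\
&=\sum_{I\subseteq J}(-1)^{|I|-r}\,[\cone(\Phi_I)](\lambda)=1,
\end{align*}
since only $I=J$ contributes to the last sum.
\end{proof}

\begin{remark}
Formula \eqref{eq:z2} also explains why the analytic continuation has bounded support when $\cone(\Phi)$ is salient \cite[Corollary 29]{BV}. If $\cone(\Phi^B)$ contains a line $\R v$, then $z(\Phi,\lambda,B)$ is constant in the direction $v$. As it vanishes outside $\cone(\Phi)$, it vanishes everywhere. So the only quadrants which occur are those with $\cone(\Phi^B)$ salient, and these meet each $V(\Phi,\lambda)$ in a bounded set.
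\end{remark}

\subsection{Geometric wall-crossing}

\begin{corollary}\label{co:geometric}
In the situation of Theorem \ref{th:main}, assume that $\cone(\Phi)$ is salient. Then $\cone(\Phi^A)$ is salient, and for every $\lambda\in\tau_2$,
$$
\CX(\Phi,\tau_1)[V(\Phi,\lambda)]=[\p(\Phi,\lambda)]-(-1)^{|A|}[\p_{\rm flip}(\Phi,A,\lambda)].
$$
\end{corollary}

\begin{proof}
The vectors of $\Phi^A$ outside $H$ are all on one side of $H$. So a linear relation with nonnegative coefficients among the vectors of $\Phi^A$ involves only vectors in $H$. These have not been reversed, hence the relation is trivial. Thus $\cone(\Phi^A)$ is salient.

Let $x\in V(\Phi,\lambda)$ and $B=\{i;\ x_i<0\}$. Taking the coefficient of $w_B$ in Theorem \ref{th:main}, we get
$$
\CX(\Phi,\tau_1)(x)=z(\Phi,\lambda,B)-(-1)^{|A|}z(\Phi^A,\lambda,A\vartriangle B).
$$
The point $\lambda=\sum_ix_i\phi_i$ belongs to the cone generated by $\Phi^B=(\Phi^A)^{A\vartriangle B}$. It is an interior point, because it lies on no wall. So Proposition \ref{prop:BG} applies to both coefficients. The first is $1$ if $B=\emptyset$, that is if $x\in\p(\Phi,\lambda)$, and $0$ otherwise. The second is $1$ if $B=A$, that is if $x\in\p_{\rm flip}(\Phi,A,\lambda)$, and $0$ otherwise.
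\end{proof}

\subsection{An example}
Let us follow the proof of Theorem \ref{th:main} for $\Phi=(1,1)$, with $\tau_1=\R_{>0}$ and $\tau_2=\R_{<0}$. Here $H=\{0\}$ and $A=\{1,2\}$.
\[
\begin{array}{c|c|c|c}
\Psi & X(\Psi,\tau_1) & X(\Psi,\tau_2) & \Delta(\Psi)\\ \hline
(1,1) & p_1p_2-q_1q_2 & 0 & p_1p_2-q_1q_2\\
(-1,1) & -q_1(p_2+q_2) & -(p_1+q_1)q_2 & p_1q_2-q_1p_2\\
(-1,-1) & 0 & p_1p_2-q_1q_2 & q_1q_2-p_1p_2
\end{array}
\]
Going down the last column, we apply $-\flip_1$ and then $-\flip_2$, as in \eqref{eq:step}. The sequence in the middle row is not salient, and the corresponding polyhedra are half-lines. Thus the argument may pass through unbounded polyhedra even when its conclusion concerns only polytopes.

For $\lambda<0$, both sides of \eqref{eq:geometric} are minus the open segment met in the introduction. This confirms the sign in \eqref{eq:geometric}, which is that of \cite[Corollary 51]{BV}; it is misprinted in the introduction of the arXiv version of \cite{BV}.

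\end{document}
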